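\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
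\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\FP}{\operatorname{FPdim}}

\begin{document}

\title[Fixed-point-free automorphisms]{Fixed-point-free automorphisms of Hopf algebras and fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite dimensional complex Hopf algebra with a fixed-point-free automorphism of prime order $p$, that is, one of trace $1$, is semisimple. The proof extracts congruences from the para-cyclic operator of Connes and Moscovici. We then extend the classical nilpotency theorems for finite groups to fusion categories with a fixed-point-free action of $\Z/p$. Such a category is always integral. Its Drinfeld centre is pointed if $p=2$ and nilpotent if $p=3$. For $p \geq 5$, the centre is nilpotent if and only if the category is weakly group-theoretical, and the nilpotency class is then bounded in terms of $p$ alone. Whether this last hypothesis is automatic remains open.
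\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Aims and objectives}

An automorphism of prime order $p$ that fixes only the neutral element places strong restrictions on a finite group. The group is abelian if $p=2$ and nilpotent of class at most two if $p=3$, see \cite{Bu, Ne}. For any $p$, it is nilpotent by Thompson's theorem \cite{Th}, and Higman \cite{Hi} bounded the class by a number $h(p)$ depending only on $p$.

The purpose of this article is to study the same situation for Hopf algebras and fusion categories. For an automorphism of a finite group $G$, the number of fixed points is the trace of the induced map on $\C G$ resp.\ on $\C^G$. We therefore call an automorphism of a Hopf algebra {\em fixed-point-free} if its trace is $1$. The group $G$ is nilpotent precisely if the module category of the Drinfeld double $D(\C G)$ is nilpotent in the sense of Gelaki and Nikshych \cite{GN}. Hence, the problem reads as follows: {\em if a finite dimensional Hopf algebra $H$ has a fixed-point-free automorphism of prime order, is $H$ semisimple, and is $\Rep D(H)$ nilpotent?} We answer the first question for all primes and the second one for $p \leq 3$. For $p \geq 5$, we obtain only a partial answer to the second question.

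The closest earlier work known to us is due to Schopieray \cite{Sch}, who extended several results on fixed-point-free automorphisms to fusion {\em rings}. At that level nilpotency fails already for $p=2$, see Example \ref{ex:ring}, and one needs an action on the category itself.

Both questions are approached through cyclic operators on tensor powers. Kashina, Sommerh\"auser, and Zhu \cite{KSZ} used such operators to prove Cauchy's theorem for semisimple Hopf algebras, and their traces are the Frobenius-Schur indicators of \cite{NS1, NS2}. Versions twisted by an automorphism were introduced by Sage and Vega \cite{SV}. Without semisimplicity the operator is only {\em para}-cyclic, and this is what we exploit: it provides roots of arbitrarily high order of the squared antipode, which forces certain eigenspaces to have highly divisible dimension. Divisibility arguments of a different kind have recently given semisimplicity in dimension $pq$, see \cite{ZLY, EN}.

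\subsection{Main results}

In Theorem \ref{thm:ss} and Proposition \ref{prop:simples}, we prove:

\begin{theorem}
\label{thm:A}
Let $H$ be a finite dimensional complex Hopf algebra with an automorphism $a$ of prime power order whose trace is a unit in the ring of algebraic integers. Then $H$ is semisimple, $\Tr(a)=1$, and the trivial module is the only simple module fixed by $a$ up to isomorphism.
\end{theorem}

This leads to actions of $\Z/p$ on a fusion category $\cC$ that fix no simple object except the unit, which we again call fixed-point-free. Corollary \ref{cor:int} shows that $\cC$ is then integral, and Theorems \ref{thm:two} and \ref{thm:three} state:

\begin{theorem}
\label{thm:B}
Let $\cC$ be a fusion category with a fixed-point-free action of $\Z/p = \langle a \rangle$.
\begin{enumerate}
\item If $p=2$, then $\cC$ and its centre $\cZ(\cC)$ are pointed.
\item If $p=3$, then $\cC$ and $\cZ(\cC)$ are nilpotent, and every simple object $V$ of $\cC$ satisfies
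$V \otimes a(V) \simeq \big(a^2(V)^*\big)^{\oplus \FP V}$.
\end{enumerate}
\end{theorem}

The first part may be known to experts; we include it since it follows from the same inequality as the second. For arbitrary primes, we show in Theorem \ref{thm:wgt}:

\begin{theorem}
\label{thm:C}
Let $\cC$ be a fusion category with a fixed-point-free action of $\Z/p$, where $p$ is prime. Then $\cZ(\cC)$ is nilpotent if and only if $\cC$ is weakly group-theoretical, and in this case its class is at most $3h(p)$.
\end{theorem}

Unlike Theorem \ref{thm:B}, this uses the theorems of Thompson and Higman and does not reprove them. We stress that for $p \geq 5$ we have {\em not} been able to remove the hypothesis that $\cC$ is weakly group-theoretical. A counterexample would be an integral fusion category that is not weakly group-theoretical, the existence of which is asked about in \cite{ENO2}. The consequences for Hopf algebras are collected in Corollary \ref{cor:hopf}.

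\subsection{Notation and conventions}

The ground field is $\C$. All Hopf algebras are finite dimensional, and their automorphisms are understood to preserve the Hopf structure; in particular, they commute with the antipode $S$. We write $\Delta(h) = h_{(1)} \otimes h_{(2)}$ for the coproduct and $h \cdot w$ for the diagonal action on a tensor product of left modules.

The automorphism $\sigma := S^2$ has finite order by \cite{Ra}. For a prime $r$, we denote by $\sigma_r$ its $r$-part, which is a power of $\sigma$, so that $\sigma$ is the product of the $\sigma_r$. The same notation is used for roots of unity. The letter $p$ always denotes a prime. The terminology and the results on fusion categories that we need are stated in Appendix \ref{app}.

\section{The para-cyclic operator and traces of automorphisms}

\subsection{The Connes-Moscovici operator}

Let $H$ be a Hopf algebra and $m \geq 1$. The operator
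\[
\tau_m \colon H^{\otimes m} \to H^{\otimes m}, \quad
h^1 \otimes \cdots \otimes h^m \mapsto S(h^1) \cdot (h^2 \otimes \cdots \otimes h^m \otimes 1)
\]
turns the cobar complex of $H$ into a para-cocyclic module \cite{CM, Cr}. It commutes with $b^{\otimes m}$ for every automorphism $b$ of $H$. We only need the following identity from {\em op.~cit.}, the short proof of which we recall.

\begin{lemma}
\label{lem:para}
One has $\tau_m^{m+1} = \sigma^{\otimes m}$.
\end{lemma}

\begin{proof}
For left $H$-modules $X$ and $Y$, write $[x \otimes y]$ for the class of $x \otimes y$ in the coinvariants $\C \otimes_H (X \otimes Y)$. Then
\begin{equation}
\label{eq:move}
[hx \otimes y] = [h_{(1)}x \otimes h_{(2)}S(h_{(3)})y] = [x \otimes S(h)y].
\end{equation}
Hence, $w \mapsto [1 \otimes w]$ identifies $H^{\otimes m}$ with $Q := \C \otimes_H H^{\otimes m+1}$, with inverse $[v \otimes w] \mapsto S(v) \cdot w$. For $v \in H$ and $w \in H^{\otimes m}$, set $\rho[v \otimes w] := [w \otimes \sigma(v)]$. This is well-defined on $Q$, since by \eqref{eq:move}
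\[
[h_{(2)} \cdot w \otimes \sigma(h_{(1)} v)]
= [w \otimes S(h_{(2)})S^2(h_{(1)})\sigma(v)]
= \varepsilon(h)[w \otimes \sigma(v)].
\]
Again by \eqref{eq:move}, the operator $\rho$ corresponds to $\tau_m$. Finally, $\rho^{m+1}$ is induced by $\sigma^{\otimes m+1}$ and thus sends $[1 \otimes w]$ to $[1 \otimes \sigma^{\otimes m}w]$.
\end{proof}

\subsection{Dimensions of eigenspaces}

Fix a prime $r$ and an automorphism $b$ of $H$ of finite order. For $n = r^k$ with $k \geq 1$, let
\[
N_k(\beta, \omega) \subseteq H^{\otimes n-1}
\]
be the subspace on which $b^{\otimes n-1}$ acts by $\beta$ and $\sigma^{\otimes n-1}$ acts by $\omega$. Since $b$ and $\sigma$ commute and have finite order, $H^{\otimes n-1}$ is the direct sum of these subspaces.

\begin{lemma}
\label{lem:div}
There is an integer $c \geq 0$ such that $r^{k-c}$ divides $\dim N_k(\beta,\omega)$ whenever $k > c$ and the order of $\omega$ is divisible by $r$.
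\end{lemma}

\begin{proof}
Choose a basis of $H$ consisting of common eigenvectors of $b$ and $\sigma$, and let $K \subset \C$ be the field generated by the structure constants of $H$ in this basis. As $K$ is finitely generated, $K_0 := K \cap \overline{\Q}$ is a number field. Let $r^c$ be the largest power of $r$ dividing $[K_0:\Q]$. If $\zeta$ is a primitive $r^{k+1}$-th root of unity, then
\[
\delta := [K(\zeta):K] = \frac{r^k(r-1)}{[\Q(\zeta) \cap K_0 : \Q]}
\]
is divisible by $r^{k-c}$.

The space $N_k(\beta,\omega)$ is spanned by tensor products of basis vectors and is stable under $\tau_{n-1}$. The characteristic polynomial of the restriction therefore has coefficients in $K$. By Lemma \ref{lem:para}, each of its roots $\xi$ satisfies $\xi^{r^k} = \omega$. Since $r$ divides the order of $\omega$, the order of $\xi$ is divisible by $r^{k+1}$, and so $\zeta \in K(\xi)$. Consequently, every irreducible factor of the polynomial over $K$ has degree divisible by $\delta$, and the same holds for $\dim N_k(\beta,\omega)$.
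\end{proof}

\subsection{Traces twisted by the antipode}

Passing to the $r$-adic limit turns this divisibility into an equality.

\begin{prop}
\label{prop:trace}
Let $b$ be an automorphism of $H$ of finite order whose trace is a unit in the ring of algebraic integers. Then $\Tr(b\sigma_r) = \Tr(b)$ for every prime $r$.
\end{prop}

\begin{proof}
Put $x := \Tr(b\sigma_r)$ and $y := \Tr(b)$. Let $\mathfrak{r}$ be a prime above $r$ in a cyclotomic field that contains the eigenvalues of $b$ and $\sigma$. Roots of unity of $r$-power order are congruent to $1$ modulo $\mathfrak{r}$, hence so is the algebraic integer $z := x/y$. It follows that $z^{r^k} \to 1$ in the $\mathfrak{r}$-adic topology as $k \to \infty$.

On the other hand, taking traces on $H^{\otimes r^k-1}$ gives
\[
x^{r^k-1} - y^{r^k-1} = \sum_{\beta, \omega} \beta\,(\omega_r - 1) \dim N_k(\beta,\omega).
\]
Only those $\omega$ of order divisible by $r$ contribute, so the right hand side is divisible by $r^{k-c}$ by Lemma \ref{lem:div}. As $y$ is a unit, $z^{r^k-1} \to 1$ as well. Comparing the two limits yields $z=1$.
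\end{proof}

\section{Fixed-point-free automorphisms of Hopf algebras}

\subsection{Semisimplicity}

\begin{theorem}
\label{thm:ss}
If $H$ has an automorphism $a$ of $p$-power order whose trace is a unit in the ring of algebraic integers, then $H$ and $H^*$ are semisimple.
\end{theorem}

\begin{proof}
Let $r_1, \ldots, r_s$ be the primes dividing the order of $\sigma$, and set $b_0 := a$ along with $b_i := b_{i-1}\sigma_{r_i}$. These are automorphisms of finite order. By induction on $i$, Proposition \ref{prop:trace} gives $\Tr(b_i) = \Tr(a)$. In particular, $\Tr(a\sigma) = \Tr(b_s)$ is a unit.

The eigenvalues of $a$ are congruent to $1$ modulo any prime $\mathfrak{p}$ above $p$, and $a$ commutes with $\sigma$. Hence, $\Tr(\sigma) \equiv \Tr(a\sigma) \not\equiv 0$ modulo $\mathfrak{p}$. By the criterion of Larson and Radford \cite{LR}, the condition $\Tr(S^2) \neq 0$ implies that $H$ and $H^*$ are semisimple.
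\end{proof}

\subsection{From traces to simple modules}

Say that a module $V$ is {\em fixed} by an automorphism $a$ if there is a linear bijection $\varphi_V \colon V \to V$ with $\varphi_V(hv) = a(h)\varphi_V(v)$. If $V$ is simple and $a$ has finite order, Schur's lemma allows us to rescale $\varphi_V$ so that it has finite order, too.

\begin{prop}
\label{prop:simples}
For an automorphism $a$ of finite order of a semisimple Hopf algebra $H$, the following are equivalent:
\begin{enumerate}
\item $\Tr(a)$ is a unit in the ring of algebraic integers;
\item $\Tr(a) = 1$;
\item the trivial module is the only simple module fixed by $a$.
\end{enumerate}
\end{prop}

\begin{proof}
The automorphism $a$ permutes the blocks $\End(V)$ of $H$, and it acts on the block of a fixed module by conjugation with $\varphi_V$. Therefore,
\begin{equation}
\label{eq:squares}
\Tr(a) = 1 + \sum_{V} |\Tr(\varphi_V)|^2,
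\end{equation}
where $V$ runs over the nontrivial fixed simple modules. This shows that (3) implies (2), which in turn implies (1). The numbers $\Tr(\varphi_V)$ are cyclotomic, so all Galois conjugates of $\Tr(a)$ are at least $1$. A unit with this property equals $1$, and hence (1) implies (2).

Now assume (2). By \eqref{eq:squares}, we have $\Tr(\varphi_W) = 0$ for every nontrivial fixed simple module $W$. Suppose that such a module $V$ exists. The operator $\Phi := \varphi_V \otimes (\varphi_V^{-1})^*$ on $V \otimes V^*$ has trace zero and satisfies $\Phi(h \cdot x) = a(h) \cdot \Phi(x)$, so it permutes the isotypic components. On a stable component $W \otimes U$, with multiplicity space $U$, it has the form $\varphi_W \otimes f$; for nontrivial $W$, this has trace zero. The trivial component is the line spanned by the canonical element, which $\Phi$ fixes. Thus $\Tr(\Phi) = 1$, a contradiction.
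\end{proof}

Together with Theorem \ref{thm:ss}, this proves Theorem \ref{thm:A}.

\section{Fixed-point-free actions on fusion categories}

\subsection{The twisted sectors}
\label{sec:sectors}

From now on, let $\Gamma = \langle a \rangle$ be the cyclic group of order $p$.

\begin{dfn}
An action of $\Gamma$ on a fusion category $\cC$ by tensor autoequivalences is called {\em fixed-point-free} if $\one$ is the only simple object $V$ with $a(V) \simeq V$.
\end{dfn}

As $p$ is prime, the same condition then holds for every $\gamma \neq 1$ in $\Gamma$. Fix such an action and form the crossed product $\cD := \cC \rtimes \Gamma$. Its simple objects are the $V\gamma$ for $V \in \Irr \cC$ and $\gamma \in \Gamma$, with
\[
V\gamma \otimes W\gamma' = (V \otimes \gamma(W))\,\gamma\gamma'.
\]
Let $\cR = \bigoplus_\gamma \cR_\gamma$ be the centre of $\cD$ relative to $\cC$, as in \S\ref{app:rel}. In particular, $\cR_1 = \cZ(\cC)$ and $\cR^\Gamma \simeq \cZ(\cD)$.

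\begin{prop}
\label{prop:one}
For $\gamma \neq 1$, the category $\cR_\gamma$ has exactly one simple object $M_\gamma$ up to isomorphism.
\end{prop}

\begin{proof}
Consider the invertible object $Y := \one\gamma$ of $\cD$ and put $M_\gamma := I_\gamma(Y)$. By adjunction and \eqref{eq:ind},
\[
\dim \End(M_\gamma) = \sum_{W \in \Irr \cC} \dim \Hom_\cC\big(\one, W \otimes \gamma(W)^*\big) = 1,
\]
so $M_\gamma$ is simple. Also by \eqref{eq:ind}, one has $\FP M_\gamma = \FP \cC$. The squares of the dimensions of the simple objects of $\cR_\gamma$ add up to $(\FP \cC)^2$, which leaves no room for a second one.
\end{proof}

\begin{cor}
\label{cor:int}
The categories $\cC$ and $\cZ(\cC)$ are integral, and $\cZ(\cC)$ carries a fixed-point-free action of $\Gamma$.
\end{cor}

\begin{proof}
For $X \in \cZ(\cC)$, the object $X \otimes M_a$ is a direct sum of copies of $M_a$, and their number is $\FP X$. Hence, $\cZ(\cC)$ is integral. So is $\cC$, since the forgetful functor is surjective, see \S\ref{app:basic}. The crossed structure of $\cR$ includes an action of $\Gamma$ on $\cR_1$, which is fixed-point-free by Proposition \ref{prop:one} and the rank formula \eqref{eq:rank}.
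\end{proof}

\subsection{The trace of the cyclic operator}

By Corollary \ref{cor:int}, the category $\cD$ is integral. We equip it with the spherical structure for which $\dim = \FP$.

\begin{prop}
\label{prop:ineq}
For every simple object $V$ of $\cC$, one has
\begin{equation}
\label{eq:ineq}
\dim \Hom_\cC\big(\one, V \otimes a(V) \otimes \cdots \otimes a^{p-1}(V)\big) \geq \FP V.
\end{equation}
\end{prop}

\begin{proof}
For $Y := Va \in \cD$, the space in \eqref{eq:ineq} is $\Hom_\cD(\one, Y^{\otimes p})$. The cyclic operator on it has finite order, so the dimension is at least $|\nu_p(Y)|$. We compute this trace by means of \eqref{eq:NS}.

Since $\Gamma$ is abelian, it preserves every $\cR_\gamma$, and each simple object of $\cZ(\cD) \simeq \cR^\Gamma$ lies over a single component. Those that contribute to \eqref{eq:NS} lie over $\cR_a$, hence over $M_a$. As $H^2(\Gamma,\C^\times) = 0$, they are the objects $X_0 \otimes \chi$, where $X_0$ is $M_a$ with a chosen equivariant structure and $\chi$ runs over the invertible objects of the Tannakian subcategory $\Rep \Gamma$.

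Each $\chi$ has trivial twist. Its double braiding with $X_0$ is a scalar that depends multiplicatively on $\chi$, and hence is a $p$-th root of unity. It follows that $\vartheta := \theta_{X_0 \otimes \chi}^{\,p}$ does not depend on $\chi$. Eqs.~\eqref{eq:NS} and \eqref{eq:dimI} now give $\nu_p(Y) = \vartheta \dim Y$, where $\vartheta$ is a root of unity and $\dim Y = \FP V$.
\end{proof}

\section{Automorphisms of order two and three}

\subsection{Involutions}

\begin{theorem}
\label{thm:two}
If $\Z/2$ acts fixed-point-freely on a fusion category $\cC$, then $\cC$ and $\cZ(\cC)$ are pointed. The simple objects of $\cC$ form an abelian group of odd order, on which $a$ acts by inversion.
\end{theorem}

\begin{proof}
For $p=2$, the left hand side of \eqref{eq:ineq} is at most $1$. Every simple object $V$ is therefore invertible, with $a(V) \simeq V^*$. A group on which inversion is an automorphism without nontrivial fixed points is abelian and has no element of order two. By Corollary \ref{cor:int}, the same argument applies to $\cZ(\cC)$.
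\end{proof}

\subsection{A nilpotency criterion}

For $p=3$, we shall use the following observation.

\begin{lemma}
\label{lem:nil}
Let $\cB$ be a fusion category with commutative Grothendieck ring. Suppose that $X \otimes X^* \otimes X$ is a direct sum of copies of $X$ for every simple object $X$. Then $\cB$ is nilpotent.
\end{lemma}

\begin{proof}
The hypothesis passes to fusion subcategories, so we argue by induction on the number of simple objects and assume $\cB \neq \Vect$.

For a simple object $X$, let $\cB_X$ consist of all $W$ for which $W \otimes X$ is a direct sum of copies of $X$. This is closed under tensor products and subobjects, hence is a fusion subcategory, and it contains $X \otimes X^*$. It is proper: one has $\cB_\one = \Vect$, whereas for $X \neq \one$ the object $X^*$ does not lie in $\cB_X$. By induction, $\cB_X$ is nilpotent.

Let $\langle X \rangle$ be the fusion subcategory generated by $X$. Any of its simple objects $Y$ occurs in some $X^{\otimes i} \otimes (X^*)^{\otimes j}$. By commutativity, $Y \otimes Y^*$ is a subobject of $(X \otimes X^*)^{\otimes i+j}$. Thus $\langle X \rangle_{\ad} \subseteq \cB_X$, and $\langle X \rangle$ is nilpotent.

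Finally, let $\cK_1$ and $\cK_2$ be fusion subcategories. By commutativity again, each simple object of the subcategory $\cK_1 \vee \cK_2$ they generate occurs in some $Y_1 \otimes Y_2$ with $Y_i \in \cK_i$ simple, and so
\[
(\cK_1 \vee \cK_2)_{\ad} \subseteq (\cK_1)_{\ad} \vee (\cK_2)_{\ad}.
\]
Iterating this shows that finitely many nilpotent subcategories generate a nilpotent one. Since the $\langle X \rangle$ generate $\cB$, the claim follows.
\end{proof}

\subsection{Order three}

\begin{theorem}
\label{thm:three}
Let $\Z/3$ act fixed-point-freely on a fusion category $\cC$. For every simple object $V$, with $n := \FP V$, one has
\begin{equation}
\label{eq:iso}
V \otimes a(V) \simeq \big(a^2(V)^*\big)^{\oplus n}, \qquad
V \otimes V^* \otimes V \simeq V^{\oplus n^2}.
\end{equation}
Moreover, $\cC$ and $\cZ(\cC)$ are nilpotent.
\end{theorem}

\begin{proof}
By \eqref{eq:ineq}, the simple object $a^2(V)^*$, of dimension $n$, occurs at least $n$ times in $V \otimes a(V)$, of dimension $n^2$. This gives the first isomorphism. Writing $v_i$ for the class of $a^i(V)$ in the Grothendieck ring and applying $a$, we obtain
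\[
v_0v_1 = nv_2^*, \qquad v_1v_2 = nv_0^*, \qquad v_2v_0 = nv_1^*.
\]
Using the second, the third, the first, and again the second of these identities,
\[
v_0v_0^*v_0 = \tfrac{1}{n}\, v_0v_1v_2v_0 = v_0v_1v_1^* = n\,v_2^*v_1^* = n\,(v_1v_2)^* = n^2v_0,
\]
which is the second isomorphism.

By Corollary \ref{cor:int}, all of this applies to $\cZ(\cC)$ in place of $\cC$. Being braided, $\cZ(\cC)$ has a commutative Grothendieck ring, and is thus nilpotent by Lemma \ref{lem:nil}. Nilpotency then descends to $\cC$ along the forgetful functor, see \S\ref{app:nil}.
\end{proof}

\section{Automorphisms of arbitrary prime order}

\subsection{Reduction to a finite group}

\begin{theorem}
\label{thm:wgt}
Let $\Z/p$ act fixed-point-freely on a fusion category $\cC$. Then $\cZ(\cC)$ is nilpotent if and only if $\cC$ is weakly group-theoretical. In this case, $\cC$ and $\cZ(\cC)$ have class at most $3h(p)$.
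\end{theorem}

\begin{proof}
If $\cZ(\cC)$ is nilpotent, then $\cC$ is nilpotent and hence weakly group-theoretical. Conversely, let $\cC$ be weakly group-theoretical and keep the notation of \S\ref{sec:sectors}. The category $\cZ(\cD)$ is then weakly group-theoretical as well, and it is integral since $\cD$ is.

Choose a maximal Tannakian subcategory $\Rep \tilde G$ of $\cZ(\cD)$ containing $\Rep \Gamma$. The inclusion corresponds to a surjection $\pi \colon \tilde G \to \Gamma$, the kernel of which we call $G$. By \S\ref{app:crossed}, we have $\cZ(\cD) \simeq \cB^{\tilde G}$ for a faithfully graded braided $\tilde G$-crossed category $\cB = \bigoplus_{g} \cB_g$. By \S\ref{app:wgt}, the non-degenerate category $\cB_1$ is pointed. Its simple objects form an abelian group $A$, on which $\tilde G$ acts. De-equivariantising with respect to $\Rep \Gamma$ only, we obtain
\begin{equation}
\label{eq:partial}
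\cR_\gamma \simeq \Big(\bigoplus_{\pi(g) = \gamma} \cB_g\Big)^{G}.
\end{equation}

We first show that $N := A \rtimes G$ is nilpotent. Pick $g \in \tilde G$ with $\pi(g) = a$. Every $G$-orbit of simple objects in the direct sum in \eqref{eq:partial} supports a simple equivariant object. For $\gamma = a$, there is thus only one orbit, by Proposition \ref{prop:one}. An element $x \in G$ maps $\cB_g$ to $\cB_{xgx^{-1}}$, and all components are nonzero. Hence, $G$ acts transitively by conjugation on the coset $gG$, which has $|G|$ elements, and so
\[
C_G(g) = 1.
\]
This has two consequences. First, $g^p$ lies in $G$ and commutes with $g$, so $g^p = 1$. Second, an element of $G$ that maps one simple object of $\cB_g$ to another must centralise $g$, so $\cB_g$ has only one simple object. By \eqref{eq:rank}, the element $g$ therefore fixes only the neutral element of $A$.

Altogether, conjugation by $g$ in $A \rtimes \tilde G$ restricts to an automorphism of $N$ of order dividing $p$ without nontrivial fixed points. By \cite{Th, Hi}, the group $N$ is nilpotent of class at most $h := h(p)$.

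It remains to pass back to $\cZ(\cC) = \cR_1$. By \eqref{eq:partial} and \S\ref{app:crossed}, this category contains $\cK := \Rep G$, with centraliser $\cK' = (\cB_1)^G$. As $G$ has class at most $h$, one has $\cK^{(h)} = \Vect$. Applying \eqref{eq:central} successively to $\cK^{(h-1)}, \ldots, \cK^{(0)}$ yields
\[
\cZ(\cC)^{(h)} \subseteq \cK'.
\]
Next, put $A_0 := A$ and $A_{i+1} := [A_i, G]$, so that $A_h$ is trivial. Let $\cP_i \subseteq (\cB_1)^G$ be the fusion subcategory of objects supported on $A_i$. A simple object $X$ of $\cP_i$ is supported on a single $G$-orbit, which lies in a coset of $A_{i+1}$. Hence, $X \otimes X^*$ lies in $\cP_{i+1}$, that is, $(\cP_i)_{\ad} \subseteq \cP_{i+1}$. Since $\cP_0 = \cK'$ and $\cP_h = \cK$, we conclude that
\[
\cZ(\cC)^{(2h)} \subseteq \cK, \qquad \cZ(\cC)^{(3h)} = \Vect.
\]
The bound for $\cC$ follows from \S\ref{app:nil}.
\end{proof}

For $p=3$, the hypothesis holds by Theorem \ref{thm:three}, and $h(3)=2$ bounds the class by six. We do not claim that this is optimal.

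\subsection{Consequences for Hopf algebras}

\begin{cor}
\label{cor:hopf}
Let $H$ be a Hopf algebra with an automorphism of prime order $p$ and trace $1$. Then $H$ is semisimple, and:
\begin{enumerate}
\item if $p=2$, then $H$ is the group algebra of an abelian group of odd order;
\item if $p=3$, then $\Rep D(H)$ is nilpotent;
\item if $\Rep H$ is weakly group-theoretical, for instance if $\dim H$ has at most two prime divisors, then $\Rep D(H)$ is nilpotent of class at most $3h(p)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:A}, the category $\Rep H$ is fusion, and twisting modules by the automorphism defines a fixed-point-free action of $\Z/p$ on it. Its centre is $\Rep D(H)$. Parts (2) and (3) follow from Theorems \ref{thm:three} and \ref{thm:wgt}, along with \S\ref{app:wgt}. For (1), Theorem \ref{thm:two} shows that $H$ is the algebra of functions on an abelian group of odd order, which is the group algebra of the dual group.
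\end{proof}

\section{Examples}

We close with three examples that delimit the hypotheses and conclusions.

\begin{example}
In Theorem \ref{thm:ss}, it is not enough that the trace be nonzero. Sweedler's Hopf algebra, with basis $1, g, x, gx$, is not semisimple. For a primitive third root of unity $\zeta$, it has the automorphism $g \mapsto g$, $x \mapsto \zeta x$ of order three, the trace of which is $2(1+\zeta)$, that is, twice a unit.
\end{example}

\begin{example}
For $p=3$, the category need not be pointed. Let $G = \mathbb{F}_7^3$ with the product $(x,y,z)(x',y',z') = (x+x', y+y', z+z'+xy')$. Then $(x,y,z) \mapsto (2x,2y,4z)$ is a fixed-point-free automorphism of order three, and $\Rep G$ has simple objects of dimension seven.
\end{example}

\begin{example}
\label{ex:ring}
The action cannot be replaced by an automorphism of the Grothendieck ring. Let $G$ be the nonabelian group of order $21$. As its order is odd, no nontrivial irreducible character is real, so duality is a fixed-point-free automorphism of order two of the Grothendieck ring of $\Rep G$. Nevertheless, $\Rep G$ is not nilpotent.
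\end{example}

\appendix

\section{Fusion categories}
\label{app}

This appendix states the known results used in the main text. A general reference is \cite{EGNO}.

\subsection{Dimensions}
\label{app:basic}

A fusion category is {\em pointed} if its simple objects are invertible, and {\em integral} if their Frobenius-Perron dimensions are integers. The forgetful functor $F \colon \cZ(\cC) \to \cC$ is surjective, and the target of a surjective tensor functor from an integral fusion category is integral. An integral fusion category has a spherical structure with $\dim = \FP$, see \cite[\S8]{ENO1}.

\subsection{Nilpotency {\cite{GN}}}
\label{app:nil}

The fusion subcategory $\cC_{\ad}$ is generated by the objects $X \otimes X^*$ with $X$ simple. Put $\cC^{(0)} := \cC$ and $\cC^{(i+1)} := (\cC^{(i)})_{\ad}$. Then $\cC$ is {\em nilpotent of class at most $n$} if $\cC^{(n)} = \Vect$. This property passes to fusion subcategories and to targets of surjective tensor functors, and $\Rep G$ has it precisely if the group $G$ does.

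For a fusion subcategory $\cK$ of a modular category, denote by $\cK'$ its centraliser. A simple object $X$ centralises $\cK_{\ad}$ if and only if $X \otimes X^*$ centralises $\cK$; see also \cite[\S3]{DGNO}. In particular,
\begin{equation}
\label{eq:central}
\big((\cK_{\ad})'\big)_{\ad} \subseteq \cK'.
\end{equation}

\subsection{Crossed categories {\cite[\S4.4]{DGNO}}}
\label{app:crossed}

If a non-degenerate braided fusion category contains a Tannakian subcategory $\Rep G$, then it is the equivariantisation $\cB^G$ of a braided $G$-crossed fusion category $\cB = \bigoplus_{g \in G} \cB_g$. The grading is faithful, $\cB_1$ is non-degenerate, and the centraliser of $\Rep G$ is $(\cB_1)^G$. For a normal subgroup $L \subseteq G$, the de-equivariantisation with respect to $\Rep(G/L)$ is $\cB^L$, with the induced grading by $G/L$.

For any faithfully graded braided $G$-crossed fusion category with $\cB_1$ non-degenerate, one has the rank formula \cite{Bi, JMNR}
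\begin{equation}
\label{eq:rank}
|\Irr \cB_g| = \big|\{X \in \Irr \cB_1 \mid g(X) \simeq X\}\big|.
\end{equation}

\subsection{Relative centres {\cite[\S3]{GNN}}}
\label{app:rel}

Let $\cD = \bigoplus_{\gamma \in \Gamma} \cD_\gamma$ be a faithfully graded fusion category with $\cD_1 = \cC$. The objects of $\cD$ equipped with a half-braiding with $\cC$ form a faithfully graded braided $\Gamma$-crossed fusion category $\cR = \bigoplus_\gamma \cR_\gamma$, with $\cR_1 = \cZ(\cC)$ and $\cR^\Gamma \simeq \cZ(\cD)$. Each component has Frobenius-Perron dimension $(\FP \cC)^2$. The forgetful functor $F \colon \cR_\gamma \to \cD_\gamma$ has an adjoint $I_\gamma$ with
\begin{equation}
\label{eq:ind}
F I_\gamma(Y) \simeq \bigoplus_{W \in \Irr \cC} W \otimes Y \otimes W^*.
\end{equation}

\subsection{Frobenius-Schur indicators}

For an object $Y$ of a spherical fusion category $\cD$, the space $\Hom(\one, Y^{\otimes n})$ carries a cyclic operator whose $n$-th power is the identity \cite{NS1}. By \cite[Thm.~4.1]{NS2}, its trace is
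\begin{equation}
\label{eq:NS}
\nu_n(Y) = \frac{1}{\dim \cD} \sum_{X \in \Irr \cZ(\cD)} \theta_X^{\,n} \, \dim X \, \dim \Hom(F(X), Y),
\end{equation}
where the twists $\theta_X$ are roots of unity. Computing the dimension of the object induced from $Y$ to $\cZ(\cD)$ in two ways gives
\begin{equation}
\label{eq:dimI}
\sum_{X \in \Irr \cZ(\cD)} \dim X \, \dim \Hom(F(X), Y) = \dim \cD \, \dim Y.
\end{equation}

\subsection{Weakly group-theoretical categories}
\label{app:wgt}

A fusion category is {\em weakly group-theoretical} if it is Morita equivalent to a nilpotent one. This class is closed under graded extensions and centres, and it contains every fusion category whose Frobenius-Perron dimension is an integer with at most two prime divisors \cite{ENO2}.

Natale \cite{Na} proved that the core of an integral weakly group-theoretical braided fusion category is pointed. In the situation of \S\ref{app:crossed}, the core is $\cB_1$ whenever $\Rep G$ is a maximal Tannakian subcategory.

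\end{document}
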